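\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\stv}{\stackrel{v}{\to}}
\newcommand{\Acond}{\mathcal A(a_n)}

\title{Extremes of stochastic volatility models with heavy-tailed volatility: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t=\sigma_tZ_t$, where $(\log\sigma_t)$ is an AR(1) process with exponential-type tails and $(Z_t)$ is independent i.i.d.\ noise. Mikosch and Rezapour (\emph{Bernoulli} \textbf{19} (2013) 1688--1713) proved that this sequence is regularly varying, mixing and free of extremal clusters. We give a short, self-contained proof of their theorem. It rests on one inequality: uniformly in the lag, the probability of two exceedances is at most a constant times a power, larger than one, of the probability of a single exceedance. The proof treats all signs and dimensions at once, allows every block length $r_n\to\infty$ with $r_n=o(n)$, and yields the Poisson limit directly. The same tools give their translation theorem and their theorem on stochastic recurrence equations.
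\end{abstract}

\section{Introduction}
We study the extremes of the \emph{stochastic volatility model}
\begin{equation}\label{sv}
X_t=\sigma_tZ_t,\qquad t\in\mathbb Z.
\end{equation}
The volatilities $\sigma_t\ge0$ form a strictly stationary sequence, and the noise $(Z_t)$ is i.i.d.\ and independent of them. A symbol without its time index stands for a generic term. We always assume $P(Z\ne0)>0$.

Early work on \eqref{sv} took $(\log\sigma_t)$ to be Gaussian and found that extremes do not cluster \cite{BD,DM01}. Mikosch and Rezapour \cite{MR} put the heavy tail into the volatility instead. Their main effort goes into Theorem~3.5 of \cite{MR}, where $\log\sigma_t=\varphi\log\sigma_{t-1}+\eta_t$ and $\e^\eta$ is regularly varying. That theorem verifies the three hypotheses of the point process theory of Davis and Hsing \cite{DH}: regular variation, mixing and anticlustering. The first and third are obtained by separate decompositions into many events, written out for positive $\varphi$ and $\eta$. Mixing is quoted from \cite{Dou}.

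Other approaches to parts of this result have appeared. Kulik and Soulier \cite{KS} treat $0\le\varphi<1$ through a conditional limit theorem for Markov chains. Janssen and Drees \cite{JD} use Rootz\'en's theory \cite{Roo} to obtain a Poisson limit for gamma-type innovations and non-negative coefficients, and they study joint tails at fixed lags. For Markov chains already known to be regularly varying, anticlustering can be derived from drift and small-set conditions \cite{MW,KSW}. This method is applied to the present volatility in \cite{BKS}.

Our purpose is to prove the whole theorem without these decompositions and without the general theory of Markov chains. The key is the inequality
\begin{equation}\label{key}
\sup_{t\ge1}P(|X_0|>x,\ |X_t|>x)\le c\,P(|X|>x)^{1+\delta},\qquad x>0,
\end{equation}
for some $\delta>0$. It follows in a few lines from Potter's bounds and H\"older's inequality, whatever the law of $Z$. It forces the limit measures onto the axes, so only the marginal tail has to be computed. Summed over the lags, it gives anticlustering. Inserted into a one-step recursion for the Laplace functional, it gives the Davis--Hsing mixing condition and the Poisson limit. For the main theorem we take from the literature only Potter's bounds and standard facts on vague convergence and Laplace functionals.

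Section~\ref{s:pre} collects the tools and includes a proof of the translation result \cite[Theorem~2.6]{MR}. Section~\ref{s:ar} proves the main result, Theorem~\ref{main}. Section~\ref{s:sre}, which is not needed for it, applies the same tools to stochastic recurrence equations \cite[Theorem~4.4]{MR}.

\section{Preliminaries}\label{s:pre}
We use the maximum norm $|\cdot|$ and write $\mathbf X_d=(X_1,\dots,X_d)$. The letter $c$ denotes positive constants that may change from line to line.

\subsection{Regularly varying sequences}
A stationary sequence $(X_t)$ is \emph{regularly varying with index $\alpha>0$} if $P(|X|>x)=x^{-\alpha}L(x)$ with $L$ slowly varying and, for each $d\ge1$,
\[
P(x^{-1}\mathbf X_d\in\cdot)/P(|X|>x)\stv\mu_d,\qquad x\to\infty .
\]
Here $\stv$ means that integrals converge to finite limits for all \emph{test functions}, that is, bounded continuous functions vanishing near the origin. It is enough to check the uniformly continuous ones; see \cite{HL}.

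If $U\ge0$ is regularly varying with index $\alpha$ and $b>\alpha$, then
\begin{equation}\label{potter}
P(U>x/\lambda)\le c\,\lambda^bP(U>x),\qquad x>0,\ \lambda\ge1 .
\end{equation}
For $x/\lambda\ge x_0$ with $x_0$ large, this is Potter's bound \cite[Theorem~1.5.6]{BGT}. It extends to the whole range because the tail is bounded above and below on $(0,x_0]$. By conditioning, \emph{\eqref{potter} remains true with the same constant when $U$ is replaced by $UM$, for any $M\ge0$ independent of $U$.}

The next lemma is Breiman's \cite{Bre}, in the multivariate form of \cite{BDM}. We include the usual proof.

\begin{lemma}\label{breiman}
Let $U$ be as above and let $\mathbf S$ be a random vector with $P(x^{-1}\mathbf S\in\cdot)/P(U>x)\stv\nu$. If $D$ is a diagonal matrix, independent of $\mathbf S$, with $E|D|^b<\infty$ for some $b>\alpha$, then
\[
P(x^{-1}D\mathbf S\in\cdot)/P(U>x)\stv E\,\nu\{\mathbf s:D\mathbf s\in\cdot\}.
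\]
\end{lemma}
\begin{proof}
If $f$ is a test function, so is $\mathbf s\mapsto f(D\mathbf s)$ for fixed $D$. Thus $E[f(D\mathbf S/x)\mid D]/P(U>x)$ tends to $\int f(D\mathbf s)\,\nu(\mathrm d\mathbf s)$. Since $P(|\mathbf S|>v)\le cP(U>v)$ for all $v>0$, \eqref{potter} bounds this ratio by $c(1+|D|)^b$. Apply dominated convergence.
\end{proof}

\subsection{Mixing conditions}
Let $\mathcal F_0$ and $\mathcal G_h$ be the $\sigma$-fields generated by a stationary sequence at times $t\le0$ and $t\ge h$. The strong mixing and $\beta$-mixing coefficients are
\[
\alpha_h=\sup_{A\in\mathcal F_0,\,B\in\mathcal G_h}|P(A\cap B)-P(A)P(B)|,\qquad
\beta_h=E\sup_{B\in\mathcal G_h}|P(B\mid\mathcal F_0)-P(B)|,
\]
and $\alpha_h\le\beta_h$. If $U$ and $V$ take values in $[0,1]$ and are measurable for $\mathcal F_0$ and $\mathcal G_h$ respectively, then integration over their level sets gives
\begin{equation}\label{cov}
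|\operatorname{cov}(U,V)|\le\alpha_h .
\end{equation}

\subsection{The conditions of Davis and Hsing}
Let $nP(|X|>a_n)\to1$, and let $N_n$ be the point process with points $X_1/a_n,\dots,X_n/a_n$. For a measurable $f:\R\to[0,\infty]$ that vanishes on some interval $[-y,y]$, $y>0$, put
\[
g_t=1-\e^{-f(X_t/a_n)},\qquad p_n=Eg_0,\qquad \psi_k=E\prod_{t=1}^k(1-g_t),
\]
with $\psi_k=1$ for $k\le0$. Then $\psi_n$ is the Laplace functional of $N_n$ at $f$, and $0\le g_t\le I_{\{|X_t|>ya_n\}}$.

A \emph{block sequence} is an integer sequence with $r_n\to\infty$ and $r_n=o(n)$. Condition $\Acond$ asks that $\psi_n-\psi_{r_n}^{n/r_n}\to0$ for all such $f$. The \emph{anticlustering condition} is
\begin{equation}\label{ac}
\lim_{m\to\infty}\limsup_{n\to\infty}P\Bigl(\max_{m\le|t|\le r_n}|X_t|>ya_n\Bigm||X_0|>ya_n\Bigr)=0,\qquad y>0 .
\end{equation}
If a regularly varying sequence satisfies both conditions for a common block sequence, then $N_n$ converges in law to a Poisson cluster process \cite[Theorem~2.7]{DH}. We verify the hypotheses of that theorem but never use it.

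Both conditions can be read off from pairs of exceedances. Set $\ell=\ell_n=\lceil(\log n)^2\rceil$ and
\[
\Delta_m(y)=\limsup_{n\to\infty}\ n\sum_{m\le t<m+\ell}P(|X_0|>ya_n,\ |X_t|>ya_n).
\]
The condition $\Delta_1=0$ is a form of Leadbetter's $D'$ \cite{LLR}. The telescoping argument below is in the tradition of Chen \cite{Chen} and Collet \cite{Col}, and the window of length $m$ is as in \cite{OB,FFT}.

\begin{lemma}\label{pairs}
Let $(X_t)$ be strongly mixing with geometric rate. Suppose that, for every $y>0$, $nP(|X|>ya_n)$ stays bounded away from $0$ and $\infty$, and $\Delta_m(y)\to0$ as $m\to\infty$. Then \eqref{ac} and $\Acond$ hold for every block sequence. If $\Delta_1=0$, then also $\psi_n-(1-p_n)^n\to0$.
\end{lemma}
\begin{proof}
The lags $m+\ell\le t\le r_n$ contribute at most
\[
r_nP(|X|>ya_n)^2+\sum_{t\ge\ell}\alpha_t=o(1/n)
\]
to $\sum_tP(|X_0|>ya_n,|X_t|>ya_n)$. By a union bound and stationarity, the upper limit in \eqref{ac} is therefore at most $c\Delta_m(y)$. This proves \eqref{ac}.

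Fix $m\ge1$ and put $q_n=E[g_m\prod_{t=1}^{m-1}(1-g_t)]\le p_n=O(1/n)$. For $k\ge m$ consider
\[
\psi_{k-1}-\psi_k=E\Bigl[g_k\prod_{t=1}^{k-1}(1-g_t)\Bigr].
\]
Omit the factors with $k-m-\ell<t\le k-m$, each at a cost of at most $Eg_kg_t$. By \eqref{cov}, what remains is within $\alpha_\ell$ of $q_n\psi_{k-m-\ell}$. Moreover, $|\psi_{k-m-\ell}-\psi_{k-1}|\le(m+\ell)p_n$. Hence
\[
|\psi_k-(1-q_n)\psi_{k-1}|\le\eps_n:=\sum_{m\le t<m+\ell}Eg_0g_t+\alpha_\ell+(m+\ell)p_n^2,
\]
and $\limsup_n n\eps_n\le\Delta_m(y)$. For $1\le k<m$ the left-hand side is at most $p_n$, because $\psi_{k-1}-\psi_k$ and $q_n\psi_{k-1}$ both lie in $[0,p_n]$. Iteration gives
\begin{equation}\label{iter}
|\psi_k-(1-q_n)^k|\le(m-1)p_n+k\eps_n,\qquad k\ge1 .
\end{equation}
Taking $m=1$ and $k=n$ proves the last assertion. For general $m$, use \eqref{iter} with $k=n$ and $k=r_n$. As $u\mapsto u^{n/r_n}$ has Lipschitz constant $n/r_n$ on $[0,1]$,
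\[
|\psi_n-\psi_{r_n}^{n/r_n}|\le 2(m-1)np_n/r_n+2n\eps_n .
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{A translation result}
The following is \cite[Theorem~2.6]{MR}, and the arguments are the standard ones of \cite{DM09,DH}. Only part (1) is needed in Section~\ref{s:ar}.

\begin{theorem}\label{transl}
In the model \eqref{sv}:
\begin{enumerate}
\item[(1)] The strong mixing coefficients of $(X_t)$ are at most those of $(\sigma_t)$.
\item[(2)] If $(\sigma_t)$ is regularly varying with index $\alpha$ and limit measures $\nu_d$, and $E|Z|^{\alpha+\eps}<\infty$ for some $\eps>0$, then $(X_t)$ is regularly varying with index $\alpha$ and
\[
\mu_d=E\,\nu_d\{\mathbf s:(Z_1s_1,\dots,Z_ds_d)\in\cdot\}/E|Z|^\alpha .
\]
\item[(3)] If, in addition, $(\sigma_t)$ is strongly mixing, then $\Acond$ holds for some block sequence. The Davis--Hsing theorem thus applies once \eqref{ac} holds for that sequence.
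\end{enumerate}
\end{theorem}
\begin{proof}
(1) Given the volatilities, an event determined by $(X_t)_{t\le0}$ and one determined by $(X_t)_{t\ge h}$ are independent. Their conditional probabilities depend only on $(\sigma_t)_{t\le0}$ and $(\sigma_t)_{t\ge h}$ respectively. Apply \eqref{cov}.

(2) Apply Lemma~\ref{breiman} with $D=\operatorname{diag}(Z_1,\dots,Z_d)$.

(3) Take $j=\lceil\sqrt n\,\rceil$, $r=\lceil n\max(\alpha_j^{1/2},n^{-1/4})\rceil$ and $k=\lfloor n/r\rfloor$. In $\psi_n$, omit the last $j$ factors of each of the $k$ full blocks of length $r$, and all factors after these blocks. Factorize by \eqref{cov} and complete the blocks again. This gives $|\psi_n-\psi_r^k|\le(2kj+r)p_n+k\alpha_j\to0$. Finally, $|\psi_r^k-\psi_r^{n/r}|\le1-\psi_r\le rp_n\to0$.
\end{proof}

\section{Exponential AR(1)}\label{s:ar}
In this section $(\eta_t)$ is i.i.d.\ and independent of $(Z_t)$, $\rho=|\varphi|<1$, and
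\begin{equation}\label{ar}
\sigma_t=\e^{Y_t},\qquad Y_t=\varphi Y_{t-1}+\eta_t=\sum_{j\ge0}\varphi^j\eta_{t-j}.
\end{equation}
As in \cite{MR}, we assume that for some $\alpha>0$ and slowly varying $L$,
\begin{equation}\label{tail}
P(\e^\eta>x)=x^{-\alpha}L(x),\qquad P(\e^{|\eta|}>x)\le cP(\e^\eta>x),\qquad x\ge1 .
\end{equation}
We also assume that
\begin{equation}\label{dens}
\text{the law of $\eta$ has a non-zero absolutely continuous part.}
\end{equation}
This is weaker than the assumption in \cite{MR} of a positive density near $E\eta$.

By \eqref{tail} and Jensen's inequality,
\begin{equation}\label{mom}
E\e^{s|Y|}\le\prod_{j\ge0}E\e^{s\rho^j|\eta|}\le\bigl(E\e^{s|\eta|}\bigr)^{1/(1-\rho)}<\infty,\qquad 0\le s<\alpha .
\end{equation}
For $t\ge1$ we write $Y_t=\varphi^tY_0+W_t$, where $W_t=\sum_{j=0}^{t-1}\varphi^j\eta_{t-j}$ is independent of $(Y_s,Z_s)_{s\le0}$.

\subsection{Mixing property}
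The next lemma is classical; see \cite{Dou}. Our direct proof uses the familiar device of splitting off a uniform component \cite[Chapter~VII]{Asm}.

\begin{lemma}\label{mix}
The sequence $(Y_t)$ is $\beta$-mixing with geometric rate.
\end{lemma}
\begin{proof}
We may assume $\varphi\ne0$. By \eqref{dens}, the laws of $\eta$ and $\varphi\eta$ dominate non-zero measures with bounded densities. The convolution of these two densities is continuous and not identically zero. So the law of $\xi=\eta_1+\varphi\eta_0$ dominates $\theta$ times the uniform law on an interval $J$, for some $\theta\in(0,1)$. We can thus generate $\xi$ by tossing a coin which, with probability $\theta$, selects a uniform variable on $J$.

Let $k=\lfloor t/4\rfloor$. The first $2k$ terms of $W_t$ add up to $\sum_{j<k}\varphi^{2j}\xi_j$, where the $\xi_j$ are independent copies of $\xi$. With probability $1-(1-\theta)^k$, one of their coins selects a uniform variable. Given the coins and all summands except the first such variable, $W_t$ is then uniform on an interval of length at least $\rho^{t/2}|J|$. A shift by $h$ changes this law by at most $|h|/(\rho^{t/2}|J|)$ in total variation. Consequently, the laws of $\varphi^ty+W_t$ and $\varphi^ty'+W_t$ are within
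\[
(1-\theta)^k+\rho^{t/2}|y-y'|/|J|
\]
of each other. Integrate $y$ and $y'$ against the law of $Y$. By the Markov property and \eqref{mom}, $\beta_t\le(1-\theta)^{\lfloor t/4\rfloor}+2\rho^{t/2}E|Y|/|J|$ decays geometrically.
\end{proof}

\subsection{Joint exceedances}
We now prove the key inequality. Conditioning followed by Potter's bounds is a common technique when the heavy tail sits in the noise; see, for example, \cite{BKS}. Here we apply it to the latest innovation of the volatility.

\begin{lemma}\label{joint}
For any law of $Z$, inequality \eqref{key} holds with some $\delta>0$.
\end{lemma}
\begin{proof}
Choose $b>\alpha$ and $\delta\in(0,1)$ such that $s=b\rho/(1-\delta)<\alpha$. Fix $x>0$ and $t\ge1$, and put
\[
h(y)=P\bigl(|Z_t|\e^{W_t}>x\e^{-\varphi^ty}\bigr).
\]
Then $h(Y_0)=P(|X_t|>x\mid Y_0,Z_0)$ and $Eh(Y)=P(|X|>x)$. The variable $|Z_t|\e^{W_t}$ is $\e^{\eta_t}$ times an independent factor. It therefore satisfies \eqref{potter} with a constant that does not depend on $t$, whence
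\[
h(y)\,\e^{-b\rho|y'|}\le c\,\e^{b\rho|y|}\,h(y'),\qquad y,y'\in\R .
\]
Integrating $y'$ against the law of $Y$ gives $h(y)\le c\,\e^{b\rho|y|}P(|X|>x)$. By H\"older's inequality,
\begin{align*}
P(|X_0|>x,|X_t|>x)&\le c\,P(|X|>x)\,E\bigl[I_{\{|X_0|>x\}}\e^{b\rho|Y_0|}\bigr]\\
&\le c\,P(|X|>x)^{1+\delta}\bigl(E\e^{s|Y|}\bigr)^{1-\delta}.
\end{align*}
The last factor is finite by \eqref{mom}.
\end{proof}

\subsection{Regular variation}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors of $\R^d$.

\begin{lemma}\label{rv}
If $E|Z|^{\alpha+\eps}<\infty$ for some $\eps>0$, then $(X_t)$ is regularly varying with index $\alpha$ and
\begin{equation}\label{axes}
\mu_d=\sum_{i=1}^d\mu\{v:v\mathbf e_i\in\cdot\},\qquad
\mu(\mathrm dv)=\frac{EZ_+^\alpha I_{\{v>0\}}+EZ_-^\alpha I_{\{v<0\}}}{E|Z|^\alpha}\,\alpha|v|^{-\alpha-1}\dd v .
\end{equation}
\end{lemma}
\begin{proof}
Write $X_0=\e^{\eta_0}\cdot Z_0\e^{\varphi Y_{-1}}$. The second factor is independent of the first and, by \eqref{mom}, has a moment of order larger than $\alpha$. Lemma~\ref{breiman} gives
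\[
P(\pm X>x)/P(\e^\eta>x)\to EZ_\pm^\alpha\,E\e^{\alpha\varphi Y},
\]
which is the case $d=1$.

Let $f$ be a uniformly continuous test function on $\R^d$, with modulus of continuity $\omega$, that vanishes on $\{|\mathbf v|\le y\}$. Let $0<\gamma<y$. If at most one coordinate of $\mathbf v$ exceeds $\gamma$ in absolute value, then
\[
\Bigl|f(\mathbf v)-\sum_{i=1}^df(v_i\mathbf e_i)\Bigr|\le\omega(\gamma)I_{\{|\mathbf v|>y\}} .
\]
By \eqref{key}, this covers $\mathbf v=\mathbf X_d/x$ outside an event of probability $o(P(|X|>x))$. Therefore
\[
\limsup_{x\to\infty}\frac{\bigl|Ef(\mathbf X_d/x)-\sum_{i}Ef(X_i\mathbf e_i/x)\bigr|}{P(|X|>x)}\le d\,y^{-\alpha}\omega(\gamma).
\]
Let $\gamma\to0$ and apply the case $d=1$ to each term of the sum.
\end{proof}

\subsection{Main result for the exponential AR(1) process}

\begin{theorem}\label{main}
Consider the model \eqref{sv} with volatility \eqref{ar}, $\varphi\in(-1,1)$. Assume \eqref{tail} and \eqref{dens}, and let $nP(|X|>a_n)\to1$. Then, for any law of $Z$:
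\begin{enumerate}
\item[(1)] $(\sigma_t)$ is $\beta$-mixing and $(X_t)$ is strongly mixing, both with geometric rate.
\item[(2)] $(X_t)$ satisfies $\Acond$ and the anticlustering condition \eqref{ac} for every sequence $r_n\to\infty$ with $r_n=o(n)$.
\end{enumerate}
If $E|Z|^{\alpha+\eps}<\infty$ for some $\eps>0$, then also:
\begin{enumerate}
\item[(3)] $(X_t)$ is regularly varying with index $\alpha$ and limit measures \eqref{axes}. Hence all hypotheses of the Davis--Hsing theorem hold.
\item[(4)] $N_n$ converges in law to the Poisson process with mean measure $\mu$. In particular, $P(\max_{t\le n}|X_t|\le ya_n)\to\exp(-y^{-\alpha})$ for $y>0$, and the extremal index of $(|X_t|)$ is $1$.
\end{enumerate}
Statements (2)--(4) hold for $(\sigma_t)$ as the special case $Z=1$.
\end{theorem}
\begin{proof}
Part (1) follows from Lemma~\ref{mix} and Theorem~\ref{transl}(1), and part (3) from Lemma~\ref{rv}.

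The variable $|X_0|$ is $\e^{\eta_0}$ times an independent factor, so it satisfies \eqref{potter}. Thus $nP(|X|>ya_n)$ stays bounded away from $0$ and $\infty$ for each $y>0$. By \eqref{key},
\[
\Delta_m(y)\le c\limsup_{n\to\infty}n\,\ell_n\,n^{-1-\delta}=0,\qquad m\ge1 .
\]
Lemma~\ref{pairs} now gives (2), together with $\psi_n-(1-p_n)^n\to0$.

Under the moment condition, $np_n\to\int(1-\e^{-f})\dd\mu$ for every test function $f\ge0$. So $\psi_n\to\exp\{-\int(1-\e^{-f})\dd\mu\}$, the Laplace functional of the Poisson process. This proves (4) by \cite[Proposition~3.19]{Res}.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains all seven assertions of \cite[Theorem~3.5]{MR}. Their items (1) and (5) are our part (3). Their items (2) and (4), on mixing and $\Acond$ for $r_n\ge c\log n$, are in our parts (1) and (2). Their items (3), (6) and (7) give \eqref{ac} for $r_n=O(n^\gamma)$, $\gamma<1$, under moment conditions on $Z$. Our part (2) needs neither restriction.
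\end{remark}

\begin{remark}
Taking $f=\infty$ outside $[-y,y]$ in the proof shows that
\[
P\Bigl(\max_{t\le n}|X_t|\le ya_n\Bigr)-P(|X|\le ya_n)^n\to0
\]
for any law of $Z$. So the exponential AR(1) model has no extremal clustering even when $Z$ and $\sigma$ have the same tail index, a case left aside in \cite{MR}.
\end{remark}

\section{Stochastic recurrence equations}\label{s:sre}
Now let $p>0$ and let $V_t=\sigma_t^p$ be the causal stationary solution of
\begin{equation}\label{sre}
V_t=A_tV_{t-1}+B_t,
\end{equation}
where the pairs $(A_t,B_t)$ are i.i.d., non-negative and independent of $(Z_t)$. We assume Kesten's conditions: $EA^\alpha=1$, $EA^\alpha\log^+A<\infty$ and $0<EB^\alpha<\infty$ for some $\alpha>0$, and $\log A$ is non-arithmetic given $A>0$. As in \cite{MR}, we start from the Kesten--Goldie theorem \cite{Kes,Gol}, which states that $P(V>x)\sim c_0x^{-\alpha}$ for some $c_0>0$. In particular, $P(V>x)\le cx^{-\alpha}$ for all $x>0$. We also assume $E|Z|^{\alpha p+\eps}<\infty$ for some $\eps>0$.

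Following \cite{BDM}, write $V_t=\Pi_tV_0+R_t$ for $t\ge0$, where $\Pi_t=A_1\cdots A_t$, $\Pi_0=1$ and $R_0=0$. The pairs $(\Pi_t,R_t)$ are jointly independent of $V_0$ and have finite moments of order $\alpha$.

\subsection{Regular variation}
\begin{lemma}\label{rvsre}
The sequence $(X_t)$ is regularly varying with index $\alpha p$ and
\begin{equation}\label{limsre}
\mu_d=\frac{\alpha p}{E|Z|^{\alpha p}}\int_0^\infty P\bigl(v(Z_1,Z_2\Pi_1^{1/p},\dots,Z_d\Pi_{d-1}^{1/p})\in\cdot\bigr)\,v^{-\alpha p-1}\dd v .
\end{equation}
\end{lemma}
\begin{proof}
Write $(V_0,\dots,V_{d-1})=V_0\boldsymbol\Pi+\mathbf R$, and let $f$ be a uniformly continuous test function. For fixed $\mathbf R$, the shift $\mathbf R/x$ tends to $0$, so
\[
x^\alpha E\bigl[f\bigl((V_0\boldsymbol\Pi+\mathbf R)/x\bigr)\bigm|\boldsymbol\Pi,\mathbf R\bigr]\to c_0\int_0^\infty f(v\boldsymbol\Pi)\,\alpha v^{-\alpha-1}\dd v .
\]
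The integrand on the left vanishes unless $V_0|\boldsymbol\Pi|>cx$ or $|\mathbf R|>cx$. The left-hand side is thus dominated by $c(|\boldsymbol\Pi|^\alpha+|\mathbf R|^\alpha)$, and we may take expectations. Taking $p$th roots of the coordinates gives \eqref{limsre} for $Z=1$. Theorem~\ref{transl}(2) gives the general case.
\end{proof}

\subsection{Joint exceedances}
\begin{lemma}\label{jointsre}
With $\lambda=EA^{\alpha/2}<1$,
\[
P(|X_0|^p>x,\ |X_t|^p>x)\le c\,(\lambda^tx^{-\alpha}+x^{-2\alpha}),\qquad x>0,\ t\ge1 .
\]
\end{lemma}
\begin{proof}
Since $A$ is not constant, $\lambda^2<EA^\alpha=1$. Put $M_t=|Z_t|^p$. The event in question implies one of
\[
\{V_0\min(M_0,2M_t\Pi_t)>x\},\qquad\{M_0V_0>x,\ M_tR_t>x/2\}.
\]
Bounding the minimum by the geometric mean, the first has probability at most $cx^{-\alpha}E(M_0M_t\Pi_t)^{\alpha/2}=c\lambda^tx^{-\alpha}$. The two conditions in the second are independent, and $M_tR_t\le|X_t|^p$. Its probability is therefore at most $cx^{-2\alpha}$.
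\end{proof}

\subsection{Main result for stochastic recurrence equations}
\begin{theorem}\label{mainsre}
Under the assumptions of this section, suppose that $(\sigma_t)$ is strongly mixing with geometric rate. Then $(X_t)$ is strongly mixing with geometric rate and regularly varying with index $\alpha p$ and limit measures \eqref{limsre}. It satisfies $\Acond$ and \eqref{ac} for every block sequence, so the Davis--Hsing theorem applies. The case $Z=1$ gives the same statements for $(\sigma_t)$.
\end{theorem}
\begin{proof}
Mixing and regular variation follow from Theorem~\ref{transl}(1) and Lemma~\ref{rvsre}. Since $a_n^{-\alpha p}=O(1/n)$, Lemma~\ref{jointsre} gives $\Delta_m(y)\le c\lambda^m$. Apply Lemma~\ref{pairs}.
\end{proof}

This contains \cite[Theorem~4.4]{MR}.

\section{Concluding remarks}
In both models, anticlustering and $\Acond$ reduce to an estimate for two exceedances. That estimate also shows how the models differ. In a stochastic recurrence equation, a large volatility is passed on linearly, and the bound at lag $t$ is of order $\lambda^tP(|X|>x)$. This separates clusters but leaves room for them. In the exponential AR(1) model, a large volatility is passed on only through a power $\varphi^t$ with $|\varphi^t|<1$. The bound then improves to $P(|X|>x)^{1+\delta}$, and clusters disappear.

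The proof of Lemma~\ref{joint} allows any $0<\delta<1-|\varphi|$. For $\varphi\ge0$ and $Z=1$, no $\delta>1-\varphi$ is possible, because $P(\sigma_0>x,\sigma_1>x)\ge P(\sigma>x)P(\e^\eta>x^{1-\varphi})$. For finer information at fixed lags, see \cite{JD,KS}.

\end{document}
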